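\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AX}{\mathsf{AX}_4}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
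\newcommand{\sG}{\mathscr{G}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\rest}{\mathbin\upharpoonright}
\newcommand{\tup}[1]{\langle#1\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Lot}{Lot}

\title{Successors of regular cardinals in Shelah's choiceless set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shelah showed that in $\ZF+\DC$, if the countable subsets of every ordinal can be well-ordered, then successors of singular cardinals regain much of their usual behaviour, and he asked about successors of regular cardinals. We show that these obey only the obvious restrictions. Relative to an inaccessible limit of supercompact cardinals, one can prescribe for all of them at once which are measurable, which are regular and not measurable, and which are singular and of what cofinality. In particular, Shelah's axioms are consistent with the successor of every uncountable regular cardinal being measurable. The proof rests on a criterion for lifting the measure of an elementary embedding to a symmetric product.
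\end{abstract}
\maketitle

\section{Introduction}
Under the Axiom of Choice every successor cardinal is regular and none is measurable. Both facts can fail in $\ZF$: $\omega_1$ is singular in the Feferman--Levy model, and it is measurable in a model of Jech \cite{Jech1968}. Controlling several cardinals in a row is much harder. In order to make $\lambda$ the successor of $\kappa$ we must add subsets to $\kappa$, and any ultrafilter that $\kappa$ is to carry has to measure them.

The study of this difficulty goes back to Bull \cite{Bull} and Apter \cite{Apter}. Apter and Henle \cite{AH} forced $\aleph_1$ and $\aleph_2$ to be measurable together. Apter, Jackson and L\"owe \cite{AJL} used determinacy to find all the possible patterns of cofinality and measurability at $\aleph_1,\aleph_2,\aleph_3$. Very recently Goldberg and Sargsyan \cite[Corollary~3.28]{GS} obtained infinitely many consecutive measurable cardinals in Nairian models, which are again models of determinacy.

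From the opposite direction, Shelah has shown that a small amount of choice restores a good deal of order. Let $\AX$ be the statement that $[\lambda]^{\aleph_0}$ can be well-ordered for every ordinal $\lambda$. In $\ZF+\DC+\AX$ much of pcf theory can be developed, there is a proper class of regular cardinals, and every large enough successor of a singular cardinal is not measurable \cite{Sh835}. This leaves the problem of what the theory says about successors of \emph{regular} cardinals. Shelah asks in \cite[Question~2.27(1)]{Sh1005} whether a proper class of them must be \textit{true successors}, a property which implies being regular and not measurable. We know of no earlier model of this theory with even two adjacent measurable cardinals.

We show that the theory says nothing about these cardinals beyond the obvious. Every assignment of cofinalities and measurability to the successors of uncountable regular cardinals is realized, provided that the assigned cofinalities are regular and uncountable. In particular, all of these successors can be measurable at once. The same holds above any regular $\nu$, with $\DC_{<\nu}$ and with no new sequences of ordinals of length less than $\nu$. In all our models the successors of singular cardinals are true successors, so we do not classify all the patterns possible in $\ZF$ alone.

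The method comes from Hayut and Karagila \cite{HK}. They lift an embedding $j$ to a symmetric extension by factoring $j(\PP)$, below a master condition, as $\PP\ast\dot\QQ$, and finding in the extension a generic for $\dot\QQ$ that is respected by the automorphisms. They obtain this generic from an iterated ultrapower. We instead make it a part of the forcing, and then take many independent copies of the result. Each copy brings its own generic, so permuting the copies does no harm. The individual copies are built from the indestructibility arguments of Laver \cite{Laver} and Hamkins \cite{Hamkins}.

\subsection{The structure of this paper}
Section~\ref{sec:prelims} recalls what we need about symmetric products and the lottery preparation. In Section~\ref{sec:patterns} we define true successors and patterns, and describe the obstacle that any construction has to avoid. Section~\ref{sec:lifting} contains the lifting criterion.

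The main theorem is stated and proved in Section~\ref{sec:main}, which ends with some open questions.

\section{Technical preliminaries}\label{sec:prelims}
The ground model $V$ satisfies $\ZFC$, and cardinals are always initial ordinals. If $N$ is a transitive class, $N_\alpha$ is the set of its elements of rank less than $\alpha$. A \textit{measure} on an uncountable cardinal $\kappa$ is a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. It is \textit{normal} if every regressive function is constant on one of its members. We write $\DC_{<\nu}$ for Dependent Choice of all lengths below $\nu$, so $\DC$ is $\DC_{<\omega_1}$.

Stronger conditions are smaller, and $\PP\rest p$ is the cone below $p$. A forcing is \textit{$\theta$-closed}, or \textit{$\theta$-directed closed}, if descending sequences, respectively directed sets, of size less than $\theta$ have lower bounds. We write $\PP\cong\QQ$ when the Boolean completions are isomorphic. In iterations we use one name of least rank from each equivalence class, and we regard initial segments as complete suborders. The standard facts about iterations and lifting that we use can be found in \cite{Cummings}.

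\subsection{Symmetric products}
We need just one kind of symmetric extension, a variant of Cohen's first model; see \cite[Chapter~15]{Jech2003} for the general theory.

Fix an infinite regular cardinal $\nu$, and call a set \textit{small} if its size is less than $\nu$. Let $\tup{\QQ_s\mid s\in S}$ be a set of forcings. A \textit{coordinate} is a pair $t=\tup{s,i}\in S\times\nu$. We call $s$ the \textit{type} of $t$ and write $\QQ_t$ for $\QQ_s$. Let $\PP$ consist of the functions $p$ whose domain is a small set of coordinates, with $p(t)\in\QQ_t$, ordered coordinatewise. For a set $d$ of coordinates, $\PP_d$ is the set of conditions with domain contained in $d$. If $G\subseteq\PP$ is $V$-generic, then $G_d=G\cap\PP_d$, and $G_t\subseteq\QQ_t$ is the filter added at $t$.

Let $\sG$ be the group of permutations of the coordinates that preserve types. It acts on conditions by $(\sigma p)(\sigma t)=p(t)$, and hence on names. Write $\fix(e)$ for the pointwise stabilizer of $e$. A small set $e$ is a \textit{support} of a name if every $\sigma\in\fix(e)$ fixes that name. Let $\HS$ be the class of names that hereditarily have supports. Then $N=\{\dot x^G\mid\dot x\in\HS\}$ is a transitive model of $\ZF$ between $V$ and $V[G]$. We call it the \textit{$\nu$-symmetric product} of the $\QQ_s$.

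\begin{lemma}\label{lem:supports}
Let $N$ be a $\nu$-symmetric product.
\begin{enumerate}
\item If $e$ is a support of $\dot x_1,\dots,\dot x_n$ and $p\forces\varphi(\dot x_1,\dots,\dot x_n)$, then $p\rest e$ forces the same statement.
\item $V[G_e]\subseteq N$ for every small $e$, and every set of ordinals in $N$ lies in one of these models.
\item If every $\QQ_s$ is $\nu$-closed, then $N\models\DC_{<\nu}$, and every sequence of ordinals in $N$ of length less than $\nu$ lies in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $q\leq p\rest e$. Each type has $\nu$ coordinates, so some $\sigma\in\fix(e)$ moves $\dom p\setminus e$ off $\dom q$. Then $\sigma p$ is compatible with $q$ and forces the statement. So $q$ does not force its negation.

(2) Every $\PP_e$-name is in $\HS$, with support $e$. If $\dot X$ has support $e$ and $\dot X^G$ is a set of ordinals, then by (1) it equals $\{\alpha\mid\exists p\in G_e,\ p\forces\check\alpha\in\dot X\}$.

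(3) Since $\nu$ is regular, $\PP$ is $\nu$-closed, so it adds no sequences of elements of $V$ of length less than $\nu$. Given such a short sequence of elements of $N$ in $V[G]$, choose names in $\HS$ for its terms. The sequence of names is in $V$, and a small union of supports is small. So the given sequence is in $N$. Therefore $N$ inherits $\DC_{<\nu}$ from $V[G]$.\footnote{This argument is standard; see \cite{KaragilaDC}.}
\end{proof}

The factors of our products will be iterations, and we control them with the following form of Easton's lemma.
\begin{lemma}\label{lem:easton}
Let $\theta$ be regular, and for $t\in e$ let $\dot\bS_t$ be an $\bA_t$-name for a $\theta$-closed forcing. Suppose that $\LL=\BB\times\prod_{t\in e}\bA_t$ has size less than $\theta$, where the product has full support. Then every sequence of ordinals of length less than $\theta$ that is added by $\BB\times\prod_{t\in e}(\bA_t\ast\dot\bS_t)$ is already added by $\LL$.
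\end{lemma}
\begin{proof}
Let $\bS^*_t$ be Laver's term forcing: the names for elements of $\dot\bS_t$, ordered by $\dot q\leq\dot p$ if $\forces\dot q\leq\dot p$. It is $\theta$-closed, and the identity map is a projection from $\bA_t\times\bS^*_t$ to $\bA_t\ast\dot\bS_t$. So $\LL\times\prod_{t\in e}\bS_t^*$ projects to our forcing, by a map that is the identity on $\LL$. The second factor is $\theta$-closed and $\LL$ is $\theta$-c.c. By Easton's lemma, the second factor adds no sequences of length less than $\theta$ over the extension by $\LL$.
\end{proof}

\subsection{The lottery preparation}
For each supercompact $\kappa$ fix a function $f\colon\kappa\to\kappa$ with the following property: for every cardinal $\theta\geq\kappa$ there is a normal fine measure on $\power_\kappa(\theta)$ whose ultrapower $j\colon V\to M$ satisfies $j(f)(\kappa)>\theta$. Such a function is obtained from a Laver function \cite{Laver}. We call these embeddings \textit{$\theta$-suitable}. They satisfy $M^\theta\subseteq M$ and $j(\kappa)>\theta$. Let $D_\kappa$ be the set of inaccessible $\beta<\kappa$ with $f``\beta\subseteq\beta$, which is unbounded in $\kappa$.

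The \textit{lottery sum} of a family of forcings is their disjoint union below a new maximum. It is $\beta$-directed closed if all of them are. For $\BB\in V_\kappa$, let $\Lot(\BB,\kappa)$ be the following version of Hamkins' lottery preparation \cite{Hamkins}. It is the Easton support iteration of length $\kappa$ that begins with $\BB$. At each stage $\beta\in D_\kappa$ with $\BB\in V_\beta$ it forces with the lottery sum of all $\beta$-directed closed forcings of rank less than $f(\beta)$ in the current model. All other stages are trivial.

This iteration is $\kappa$-c.c. If $\beta<\beta'$ are consecutive nontrivial stages, then the iteration up to and including $\beta$ belongs to $V_{\beta'}$, and it forces that the remainder is $\beta'$-directed closed. Likewise, $\BB$ forces that the remainder is $\beta$-directed closed for the first nontrivial stage $\beta$.

\section{True successors and patterns}\label{sec:patterns}
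\subsection{True successors}
In this subsection we work in $\ZF$. The following notion is from \cite[Definition~2.26]{Sh1005}.
\begin{definition}
A cardinal $\mu^+$ is a \textit{true successor} if there is a sequence $\tup{f_\alpha\mid\alpha<\mu^+}$ such that each $f_\alpha$ is an injection from $\alpha$ into $\mu$.
\end{definition}
\begin{proposition}\label{prop:true}
A true successor is regular and not measurable.
\end{proposition}
\begin{proof}
Using the $f_\alpha$, the union of at most $\mu$ ordinals below $\mu^+$ injects into $\mu\times\mu$. So $\mu^+$ is regular. Suppose that $U$ is a measure on $\mu^+$. For each $\beta<\mu^+$ there is a unique $\xi_\beta<\mu$ with $\{\alpha>\beta\mid f_\alpha(\beta)=\xi_\beta\}\in U$. Since the $f_\alpha$ are injective, so is $\beta\mapsto\xi_\beta$, which is absurd.
\end{proof}

Under $\AX$ the reals can be well-ordered, so $\omega_1$ is a true successor. Under $\DC_{<\nu}$ we can choose fewer than $\nu$ injections at a time, so every successor cardinal above $\nu$ has cofinality at least $\nu$. Together with the regularity of cofinalities, these are the obvious restrictions that we mentioned in the introduction.

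The next observation is essentially due to Bull \cite{Bull}; compare \cite[Section~3]{HK}.
\begin{proposition}\label{prop:bull}
Assume $\DC$, let $\kappa$ be measurable, and let $\mathcal X\subseteq\power(\kappa)$. If $\{X\cap\alpha\mid X\in\mathcal X,\ \alpha<\kappa\}$ can be well-ordered, then so can $\mathcal X$. If moreover every ordinal in $[\kappa,\kappa^+)$ is coded by a member of $\mathcal X$, then $\kappa^+$ is a true successor.
\end{proposition}
\begin{proof}
Let $U$ be a measure on $\kappa$ and let $\prec$ be the given well-ordering. Declare $X<Y$ if $\{\alpha\mid X\cap\alpha\prec Y\cap\alpha\}\in U$. This is a linear order of $\mathcal X$. It has no infinite descending sequence, since $U$ is countably complete, so by $\DC$ it is a well-ordering. For the last claim, use the least code of each ordinal.
\end{proof}
So it is of no use to make $\kappa$ indestructible once and then collapse symmetrically above it. The collapsing maps would have all their initial segments in a single model of $\ZFC$. This is why each collapse below will come with its own preparation.

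\subsection{Patterns}
We use the symbols $\mm$ and $\rr$ for ``measurable'' and ``regular, not measurable''.
\begin{definition}\label{def:pattern}
A \textit{pattern of length $\Omega$} is a function $\pi$ on the successor ordinals below $\Omega$, whose values are $\mm$, $\rr$ or ordinals, and which satisfies the following conditions. Here $R=\{0\}\cup\{\eta\mid\pi(\eta)\in\{\mm,\rr\}\}$.
\begin{enumerate}
\item If $\pi(\eta)$ is an ordinal, then $\pi(\eta)\in R\cap\eta$.
\item If $\xi\notin R$, then $\pi(\xi+1)=\rr$.
\end{enumerate}
A model of height $\Omega$ \textit{realizes $\pi$ above $\nu$} if $\nu$ is regular there and, for every successor $\eta<\Omega$, the cardinal $\nu^{+\eta}$
\begin{itemize}
\item carries a normal measure if $\pi(\eta)=\mm$,
\item is a true successor if $\pi(\eta)=\rr$, and
\item has cofinality $\nu^{+\pi(\eta)}$ otherwise.
\end{itemize}
\end{definition}
Thus $R$ indexes the regular cardinals. Condition (2) concerns only successors of singular cardinals. When $\xi\in R$, any value of $\pi(\xi+1)$ that respects (1) is allowed.

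\section{Lifting measures to symmetric extensions}\label{sec:lifting}
We return to $\ZFC$. Let $j\colon V\to M$ be an ultrapower embedding with critical point $\kappa$, so that $M^\kappa\subseteq M$. The criterion of \cite[Section~4]{HK} lifts $j$ to an entire symmetric extension, and \cite{DGK} does the same for supercompactness embeddings. That is too much to ask for here, since $\kappa$ is to become a successor cardinal. We will lift $j$ only to small subproducts, but coherently enough that the derived measures fit together.

\begin{definition}\label{def:carries}
Let $\EE$ be a complete suborder of $\QQ$. We say that $\QQ$ \textit{carries $j$ over $\EE$} if there are $m\in j(\EE)$ and a complete embedding $\iota$ of $j(\EE)\rest m$ into the Boolean completion of $\QQ$ with the following property. Whenever $G\subseteq\QQ$ is $V$-generic, the filter $G'\subseteq j(\EE)$ generated by the $\iota$-preimage of $G$ contains $j``(G\cap\EE)$.
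\end{definition}
There are two trivial cases. Every forcing carries $j$ over $\{1\}$, and every forcing in $V_\kappa$ carries $j$ over itself. Also, if $\QQ$ carries $j$ over $\EE$, then so does every iteration that begins with $\QQ$. The nontrivial case is supplied by the usual indestructibility argument, stopped just before the point where one builds a generic for the tail.

\begin{lemma}\label{lem:tail}
Let $\kappa$ be supercompact, let $\bA=\Lot(\BB,\kappa)$, and let $\EE=\bA\ast\dot\RR$, where $\dot\RR$ is forced to be $\kappa$-directed closed. Suppose that $\EE,\dot\RR\in V_\theta$, that $|V_\theta|=\theta$, and that $j$ is $\theta$-suitable. Then there is an $\EE$-name $\dot\TT$ for a $\theta^+$-directed closed forcing such that $\EE\ast\dot\TT$ carries $j$ over $\EE$. Its rank is below the first inaccessible above $\theta$.
\end{lemma}
\begin{proof}
Since $M^\theta\subseteq M$, both $V_\theta$ and $j\rest V_\theta$ belong to $M$. The iteration $j(\bA)$ agrees with $\bA$ below $\kappa$, and $\kappa\in j(D_\kappa)$. As $j(f)(\kappa)>\theta$, the forcing $\dot\RR$ takes part in the lottery at stage $\kappa$, and the next nontrivial stage is above $\theta$. Let $a\in j(\bA)$ be the condition that chooses $\dot\RR$ at stage $\kappa$ and says nothing else. Then in $M$,
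\[j(\bA)\rest a\cong\bA\ast\dot\RR\ast\dot\TT_0,\]
where $\dot\TT_0$ is forced to be $\theta^+$-directed closed.

Let $A\ast g\ast h$ be $V$-generic for this forcing. Conditions in $\bA$ have bounded support, so $j``A\subseteq A\ast g\ast h$, and $j$ lifts to $V[A]\to M[A\ast g\ast h]$. The set $j``g$ can be computed in $M[A\ast g\ast h]$ from $j\rest V_\theta$. It is a directed subset of $j(\RR)$ of size at most $\theta<j(\kappa)$, so it has a lower bound. Let $\dot r\in M$ be a name that $a$ forces to be such a lower bound. Put
\[m=\tup{a,\dot r}\qquad\text{and}\qquad\dot\TT=\dot\TT_0\ast(j(\dot\RR)\rest\dot r).\]
Then $j(\EE)\rest m\cong\EE\ast\dot\TT$, and the generic filter for $j(\EE)$ induced by this isomorphism contains $j``(A\ast g)$.

The forcing $\TT$ is $\theta^+$-directed closed in $M[A\ast g]$. As $|\EE|\leq\theta$, this model is closed under $\theta$-sequences in $V[A\ast g]$, so $\TT$ is $\theta^+$-directed closed there too. The bound on the rank holds because $j(\theta)$ is below the first inaccessible above $\theta$.
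\end{proof}

Given a symmetric product and a complete suborder $\EE_s$ of each $\QQ_s$, we write $\EE_t$ for $\EE_s$ when $t$ has type $s$. For a small set $e$ we let $\EE_e$ be the set of $p\in\PP_e$ such that $p(t)\in\EE_t$ for all $t\in\dom p$.

\begin{theorem}[The Measure Lifting Theorem]\label{thm:lifting}
Let $N$ be the $\nu$-symmetric product of $\tup{\QQ_s\mid s\in S}$, and let $j\colon V\to M$ be an ultrapower embedding with critical point $\kappa>\nu$. Suppose that
\begin{enumerate}
\item each $\QQ_s$ carries $j$ over $\EE_s$, and
\item for every small $e$, every subset of $\kappa$ in $V[G_e]$ belongs to $V[G\cap\EE_e]$.
\end{enumerate}
Then $\kappa$ carries a normal measure in $N$.
\end{theorem}
\begin{proof}
Fix witnesses $m_s$ and $\iota_s$ to (1), one pair for each type. For a coordinate $t$, let $G'_t\subseteq j(\EE_t)$ be the filter that these witnesses derive from $G_t$. It depends only on $G_t$ and the type of $t$.

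Let $e$ be small. Then $j(e)=j``e$. Since $M$ is closed under small sequences, $j(\EE_e)$ consists of all partial functions $q$ on $j``e$ with $q(j(t))\in j(\EE_t)$. Define
\[G'_e=\{q\in j(\EE_e)\mid q(j(t))\in G'_t\text{ whenever }j(t)\in\dom q\}.\]
A full support product of complete embeddings is a complete embedding, because reductions can be chosen coordinatewise. So the $V$-genericity of $G_e$ implies that $G'_e$ is $V$-generic, and hence $M$-generic, for $j(\EE_e)$. It contains $j``(G\cap\EE_e)$, since this holds at each coordinate. Therefore $j$ lifts to
\[j_e\colon V[G\cap\EE_e]\to M[G'_e],\qquad j_e(\dot x^G)=j(\dot x)^{G'_e}.\]
If $e\subseteq d$ are small, then $G'_e=G'_d\cap j(\EE_e)$, and so $j_d$ extends $j_e$. Let
\[U=\{X\subseteq\kappa\mid\text{for some small }e,\ X\in\dom j_e\text{ and }\kappa\in j_e(X)\}.\]

We claim that $U\in N$. For a small $e$, let $\mathcal N_e$ be the set of names contained in $\{\tup{p,\check\alpha}\mid p\in\EE_e,\ \alpha<\kappa\}$. These names are in $\HS$, and $U$ is the interpretation of
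\[\dot U=\bigl\{\tup{p,\dot X}\bigm|\text{for some small }e,\ \dot X\in\mathcal N_e\text{ and }p\forces\text{``}\kappa\in j(\dot X)^{\dot G'_e}\text{''}\bigr\}.\]
Let $\sigma\in\sG$ and $\dot X\in\mathcal N_e$, and put $d=\sigma``e$, so that $\sigma\dot X\in\mathcal N_d$. Let $K$ be any $V$-generic filter for $\PP$, and let $L=\sigma``K$. Then $L_{\sigma t}=K_t$, and as $\sigma$ preserves types, $L'_{\sigma t}=K'_t$. The permutation $j(\sigma)$ sends $j(t)$ to $j(\sigma t)$, so it maps $K'_e$ onto $L'_d$. Hence
\[j(\sigma\dot X)^{L'_d}=\bigl(j(\sigma)j(\dot X)\bigr)^{j(\sigma)``K'_e}=j(\dot X)^{K'_e}.\]
It follows that $\tup{p,\dot X}\in\dot U$ implies $\tup{\sigma p,\sigma\dot X}\in\dot U$. So all of $\sG$ fixes $\dot U$, and $U\in N$.

By (2) and Lemma~\ref{lem:supports}, every subset of $\kappa$ in $N$ is in the domain of some $j_e$. By coding, the same is true of every function from $\kappa$ to $\kappa$ in $N$, and of every sequence in $N$ of at most $\kappa$ subsets of $\kappa$. The $j_e$ cohere, so for $X\in\dom j_e$ we have $X\in U$ if and only if $\kappa\in j_e(X)$. Thus $U$ is a nonprincipal ultrafilter in $N$.

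Suppose that $\gamma<\kappa$ and $\tup{X_\alpha\mid\alpha<\gamma}\in\dom j_e$ is a sequence of members of $U$. Then $\kappa\in\bigcap_{\alpha<\gamma}j_e(X_\alpha)=j_e(\bigcap_{\alpha<\gamma}X_\alpha)$, so $U$ is $\kappa$-complete. Finally, a regressive $g\in\dom j_e$ takes the value $j_e(g)(\kappa)$ on a set in $U$.
\end{proof}

\begin{remark}
The computation with $j(\sigma)$ takes the place of the requirement in \cite{HK} that the automorphisms preserve the generic for the second iterand. We make no use of their other requirement, that $j$ maps the filter of subgroups onto a base for its image. That requirement is the one they identify as the obstacle to making the successor of a critical cardinal measurable.
\end{remark}

\section{Successors of regular cardinals}\label{sec:main}
We can now state the main result.
\begin{theorem}\label{thm:main}
Let $\Omega$ be the least inaccessible limit of supercompact cardinals, let $\nu<\Omega$ be an infinite regular cardinal, and let $\pi$ be a pattern of length $\Omega$. There is a symmetric extension $N$ such that
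\begin{enumerate}
\item $N_\Omega\models\ZF+\DC_{<\nu}$,
\item every sequence of ordinals in $N$ of length less than $\nu$ belongs to $V$, and
\item $N_\Omega$ realizes $\pi$ above $\nu$, and all its limit cardinals above $\nu$ are singular.
\end{enumerate}
\end{theorem}

\subsection{The symmetric system}
Let $R$ be as in Definition~\ref{def:pattern}. For $\xi\in R$ let $\xi^*$ be the next element of $R$, which is $\xi+1$ or $\xi+2$. A \textit{block} is an interval $[\delta,\delta+\omega)$, where $\delta<\Omega$ is $0$ or a limit ordinal; we refer to it as block $\delta$. Note that if $\pi(\xi)=\mm$, then $\xi-1$ belongs to $R$ and lies in the same block.

We define by recursion cardinals $\kappa_\xi<\Omega$ for $\xi<\Omega$, together with the factors of our product. Let $\kappa_0=\nu$, take suprema at limits, and let $\kappa_{\xi+1}=\kappa_\xi^+$ if $\xi\notin R$. The cardinal $\kappa_\xi$ will be regular for $\xi\in R$.

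A \textit{type of block $\delta$} is a function $s$ on $R\cap[\delta,\delta+\omega)$ with $\kappa_\xi\leq s(\xi)<\kappa_{\xi+1}$. The forcing $\QQ_s$ will be a full support iteration of length $\omega$, with one step $\dot\RR^s_\xi$ for each $\xi\in\dom s$. We write $\bA^s_\xi$ for the iteration of the steps before $\xi$. Along with it we define an $\bA^s_\xi$-name $\dot\TT^s_\xi$, and maintain that
\begin{itemize}
\item $\bA^s_\xi$ and $\dot\TT^s_\xi$ depend only on $s\rest\xi$ and belong to $V_\Omega$,
\item $\bA^s_\xi$ is $\kappa_\xi$-c.c., and
\item $\dot\TT^s_\xi$ is forced to be $\kappa_\xi$-directed closed.
\end{itemize}
When $\xi$ is the first element of $R$ in its block, both are trivial. We write $\PP_{<\delta}$ for the part of the product whose coordinates have types in blocks before $\delta$.

Suppose that we have reached $\xi\in R$ in block $\delta$. Choose $\chi=|V_\chi|<\Omega$ such that $V_\chi$ contains $\PP_{<\delta}$, all the $\bA^s_\xi\ast\dot\TT^s_\xi$, and a supercompact cardinal above $\kappa_\xi$. Let $\kappa_{\xi+1}$ be
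\begin{enumerate}
\item[(a)] $(2^\chi)^+$, if $\pi(\xi+1)=\rr$;
\item[(b)] a strong limit cardinal in $(\chi,\Omega)$ of cofinality $\kappa_{\pi(\xi+1)}$, if $\pi(\xi+1)$ is an ordinal;
\item[(c)] a supercompact cardinal in $(\chi,\Omega)$, if $\pi(\xi+1)=\mm$.
\end{enumerate}
Define
\[\BB^s_\xi=\bA^s_\xi\ast\dot\TT^s_\xi\ast\dot\Col(\kappa_\xi,s(\xi)),\qquad
\EE^s_\xi=\begin{cases}\Lot(\BB^s_\xi,\kappa_{\xi+1})&\text{in case (c)},\\ \BB^s_\xi&\text{otherwise}.\end{cases}\]
The step $\dot\RR^s_\xi$ is the part of $\EE^s_\xi$ that follows $\bA^s_\xi$, and it is forced to be $\kappa_\xi$-directed closed. Thus $\bA^s_{\xi^*}=\EE^s_\xi=\bA^s_\xi\ast\dot\RR^s_\xi$. Counting names gives
\begin{equation}\label{eq:size}
|\BB^s_\xi|\leq|s(\xi)|^\chi<\kappa_{\xi+1},
\end{equation}
so $\EE^s_\xi$ is $\kappa_{\xi^*}$-c.c.\ in all three cases.

It remains to define $\dot\TT^s_{\xi^*}$. It is trivial unless $\pi(\xi)=\mm$. In that case $\bA^s_\xi=\Lot(\BB^s_{\xi-1},\kappa_\xi)$. Choose $\theta=|V_\theta|$ in $(\kappa_{\xi+1},\Omega)$ such that all the $\EE^s_\xi$ and $\dot\RR^s_\xi$ are in $V_\theta$. Choose a single $\theta$-suitable embedding $j_\xi$ with critical point $\kappa_\xi$, and let $\dot\TT^s_{\xi^*}$ be the name that Lemma~\ref{lem:tail} provides for $\EE^s_\xi$ and $j_\xi$. It is forced to be $\kappa_{\xi^*}$-directed closed, as $\kappa_{\xi^*}\leq\kappa_{\xi+1}^+\leq\theta$.

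This completes the recursion. For a limit $\delta<\Omega$, the cardinal $\kappa_\delta$ is a limit of supercompact cardinals below $\Omega$, so it is singular. Let $N$ be the $\nu$-symmetric product of the $\QQ_s$, over the types of all blocks, and let $G$ be the generic filter. Every $\QQ_s$ is $\nu$-closed, and those of a block $\delta>0$ are $\kappa_{\delta+1}$-closed.

\begin{lemma}\label{lem:capture}
Let $\xi\in R$ lie in block $\delta$, and let $\gamma<\kappa_{\xi+1}$. Let $d$ be a set of coordinates, fewer than $\nu$ of which belong to block $\delta$ or to later blocks. Then every function from $\gamma$ to $\Ord$ in $V[G_d]$ belongs to an extension of $V$ by a forcing of size less than $\kappa_{\xi+1}$. This forcing is the product of $\PP_d\cap\PP_{<\delta}$ with an initial segment of $\EE^s_\xi$ for each $\tup{s,i}\in d$ of block $\delta$, and its generic is the one induced by $G$.
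\end{lemma}
\begin{proof}
Let $e$ be the set of coordinates in $d$ from block $\delta$ onwards. We apply Lemma~\ref{lem:easton} with $\BB=\PP_d\cap\PP_{<\delta}$, so we must cut each $\QQ_t$, for $t\in e$, as $\bA_t\ast\dot\bS_t$. If $t$ is from a later block, let $\bA_t$ be trivial. Then $\bS_t=\QQ_t$ is $\kappa_{\xi+1}$-closed.

For the coordinates of block $\delta$, note that $e$ is small and $\cf(\kappa_{\xi+1})\geq\nu$. So there is an infinite $\alpha<\kappa_{\xi+1}$ above $\gamma$ and above $s(\xi)$ for all their types $s$. Let $\chi$ be the cardinal chosen at step $\xi$.

In cases (a) and (b), let $\bA_t=\EE^s_\xi=\BB^s_\xi$ for $t$ of type $s$. The later steps form a $\kappa_{\xi+1}$-closed forcing. By \eqref{eq:size}, the forcing $\LL$ of Lemma~\ref{lem:easton} has size at most $|\alpha|^\chi<\kappa_{\xi+1}$. So the lemma applies with $\theta=(|\alpha|^\chi)^+\leq\kappa_{\xi+1}$.

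In case (c), choose $\beta\in D_{\kappa_{\xi+1}}$ above $\alpha$ and $\chi$, and let $\theta$ be the next element of $D_{\kappa_{\xi+1}}$. All the relevant $\BB^s_\xi$ are in $V_\beta$. Let $\bA_t$ be the part of $\Lot(\BB^s_\xi,\kappa_{\xi+1})$ up to and including stage $\beta$. Then $\bA_t\in V_\theta$, and the rest of $\QQ_t$ is forced to be $\theta$-closed. Since $\theta$ is inaccessible, $|\LL|<\theta$, and the lemma applies again.
\end{proof}

\begin{lemma}\label{lem:cardinals}
In $N$ we have $\kappa_\xi=\nu^{+\xi}$ for all $\xi<\Omega$, and $\kappa_\xi$ is regular for all $\xi\in R$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:supports}, $\kappa_0=\nu$ remains regular. Let $\xi\in R$. By Lemmas~\ref{lem:supports} and~\ref{lem:capture}, every function in $N$ from some $\gamma<\kappa_{\xi+1}$ to the ordinals lies in an extension of $V$ by a forcing of size less than $\kappa_{\xi+1}$. So $\kappa_{\xi+1}$ is a cardinal in $N$, and it is regular there if it was regular in $V$. On the other hand, if $\kappa_\xi\leq\alpha<\kappa_{\xi+1}$, then any coordinate $t$ whose type has $s(\xi)=\alpha$ adds a surjection from $\kappa_\xi$ onto $\alpha$, and $V[G_t]\subseteq N$. So $\kappa_{\xi+1}$ is the successor of $\kappa_\xi$ in $N$. For limit $\xi$, it follows that $\kappa_\xi$ is a limit of cardinals of $N$.

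Now let $\xi\notin R$, so that $\kappa_\xi$ is singular in $V$ and $\kappa_{\xi+1}=(\kappa_\xi^+)^V$. Suppose that $\kappa_{\xi+1}$ has cofinality $\gamma<\kappa_{\xi+1}$ in $N$. Then $\gamma$ is regular in $V$, so $\gamma<\kappa_\xi$. Pick $\zeta\in R$ with $\gamma<\kappa_{\zeta+1}\leq\kappa_\xi$. By the previous paragraph, a cofinal map from $\gamma$ to $\kappa_{\xi+1}$ is added by a forcing of size less than $\kappa_\xi$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:measurable}
If $\pi(\xi)=\mm$, then $\kappa_\xi$ carries a normal measure in $N$.
\end{lemma}
\begin{proof}
Let $\xi$ lie in block $\delta$. We check the hypotheses of Theorem~\ref{thm:lifting} for $j_\xi$.
\begin{itemize}
\item If $s$ is a type of an earlier block, then $\QQ_s\in V_{\kappa_\xi}$, and we let $\EE_s=\QQ_s$.
\item If $s$ is a type of block $\delta$, let $\EE_s=\EE^s_\xi$. The iteration $\QQ_s$ begins with $\EE^s_\xi\ast\dot\TT^s_{\xi^*}$, so it carries $j_\xi$ over $\EE_s$ by Lemma~\ref{lem:tail}.
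\item If $s$ is a type of a later block, let $\EE_s=\{1\}$.
\end{itemize}
This gives the first hypothesis. The second is Lemma~\ref{lem:capture} with $\gamma=\kappa_\xi$ and $d=e$.
\end{proof}

\subsection{Cutting the universe}
The whole product collapses many more cardinals than its small subproducts do. So an argument is needed to see that each level of $N$ below $\Omega$ depends on boundedly many blocks.

\begin{lemma}\label{lem:zf}
$N_\Omega\models\ZF$.
\end{lemma}
\begin{proof}
Each factor has size less than $\Omega$ and conditions have small domains. By the $\Delta$-system lemma $\PP$ is $\Omega$-c.c., so $\Omega$ is regular in $V[G]$.

For a limit ordinal $\delta<\Omega$, let $G_{<\delta}=G\cap\PP_{<\delta}$, let $\HS^\delta$ be the class of $\PP_{<\delta}$-names in $\HS$, and let $N^\delta$ be the class of their interpretations. A permutation acts on such a name only through its restriction to the blocks before $\delta$, so the name has a support within these blocks. Thus $N^\delta$ is the symmetric product of these blocks, and $N^\delta\subseteq N\cap V[G_{<\delta}]$.

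We show by induction on $\alpha<\Omega$ that $N_\alpha\subseteq N^\delta$ for some $\delta<\Omega$. Limit stages follow from the regularity of $\Omega$ in $V[G]$. Suppose that $N_\alpha\subseteq N^\delta$. Then $N_\alpha=(N^\delta)_\alpha$ belongs to $V[G_{<\delta}]$. As $\Omega$ is inaccessible in that model, $N_\alpha$ has some size $\gamma<\Omega$ there. Increasing $\delta$, we may assume that $\gamma<\kappa_\delta$. Let $\delta'=\delta+\omega$. We claim that $N_{\alpha+1}\subseteq N^{\delta'}$.

Let $X=\dot X^G\subseteq N_\alpha$, where $\dot X\in\HS$ has support $e$. Let $d$ consist of $e$ and all the coordinates of the blocks before $\delta$. By Lemma~\ref{lem:supports}(1), for $\dot x\in\HS^\delta$ we have $\dot x^G\in X$ if and only if some $p\in G_d$ forces $\dot x\in\dot X$. So $X\in V[G_d]$. An enumeration of $N_\alpha$ in $V[G_{<\delta}]$ codes $X$ as a subset of $\gamma$. By Lemma~\ref{lem:capture} for $\xi=\delta+1$, we conclude that $X\in V[G_{<\delta'}]$.

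By the product lemma there is $r\in G$, with domain in the blocks from $\delta'$ onwards, that forces over $V[G_{<\delta'}]$ that $\dot X$ is interpreted as $X$. Let $\rho$ be so large that every element of $N_\alpha$ has a name in $\HS^\delta\cap V_\rho$, and that this set of names is invariant under $\sG$. Define
\[\dot Y=\{\tup{p,\dot x}\mid p\in\PP_{<\delta'},\ \dot x\in\HS^\delta\cap V_\rho,\ p\cup r\forces\dot x\in\dot X\}.\]
By the choice of $r$, $\dot Y^G=X$. If $\sigma\in\fix(e)$, then its restriction to the blocks before $\delta'$, extended by the identity, fixes both $r$ and $\dot X$, and so it fixes $\dot Y$. This restriction acts on $\dot Y$ just as $\sigma$ does. Therefore $\dot Y\in\HS^{\delta'}$, which proves the claim.

It follows that each $N_\alpha$, for $\alpha<\Omega$, has size less than $\Omega$ in $V[G]$. So every function in $N$ from $N_\alpha$ to $\Omega$ is bounded, and $N_\Omega$ satisfies Replacement. The other axioms hold in any limit level above $\omega$.
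\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items (1) and (2) follow from Lemmas~\ref{lem:supports} and~\ref{lem:zf}. By Lemma~\ref{lem:cardinals}, the cardinals of $N_\Omega$ from $\nu$ onwards are the $\kappa_\xi$. Those with limit index are singular already in $V$. Let $\eta=\xi+1$.

If $\pi(\eta)=\mm$, then $\kappa_\eta$ carries a normal measure by Lemma~\ref{lem:measurable}.

If $\pi(\eta)$ is an ordinal, then $V$ has an increasing cofinal map from $\kappa_{\pi(\eta)}$ to $\kappa_\eta$. Since $\kappa_{\pi(\eta)}$ is regular in $N$, it is the cofinality of $\kappa_\eta$ there.

If $\pi(\eta)=\rr$, then $\kappa_\eta=(\mu^+)^V$ for some cardinal $\mu$ of $V$. So $V$ has a sequence of injections of the ordinals below $\kappa_\eta$ into $\mu$. Composing them with one bijection between $\mu$ and $\kappa_\xi$ in $N$ shows that $\kappa_\eta$ is a true successor.

All these witnesses have rank less than $\Omega$, so they belong to $N_\Omega$.
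\end{proof}

\begin{corollary}\label{cor:shelah}
If $\ZFC$ is consistent with an inaccessible limit of supercompact cardinals, then $\ZF+\DC+\AX$ is consistent with the statement that the successor of every uncountable regular cardinal carries a normal measure. In such a model $\omega_1$ is the only successor of a regular cardinal that is a true successor.
\end{corollary}
\begin{proof}
Take $\nu=\omega_1$. Let $\pi(\xi+1)=\rr$ for limit $\xi$, and $\pi(\xi+1)=\mm$ for all other $\xi$. Every countable set of ordinals in $N_\Omega$ lies in $V$, so a well-ordering of $[\lambda]^{\aleph_0}$ from $V_\Omega$ witnesses $\AX$ at $\lambda$. The last claim follows from Proposition~\ref{prop:true}.
\end{proof}

This answers Shelah's question in the negative, and shows that his theorem on successors of singular cardinals has no counterpart for successors of regular ones. By the same argument $\ZF+\DC+\AX$ is consistent with every pattern above $\omega_1$. For example, $\aleph_2,\dots,\aleph_9$ can be measurable while $\aleph_{10}$ has cofinality $\aleph_9$. With $\nu=\omega$, the theorem extends the patterns of \cite{AJL} from three cardinals to all of them, as long as each singular cardinal is followed by a true successor.

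That proviso comes from Lemma~\ref{lem:capture}. All our collapses are closed forcings, and we have no such forcing that collapses $\mu^+$ to a singular $\mu$. Shelah's theorem shows that the proviso cannot simply be dropped under $\DC+\AX$. In $\ZF$ alone, however, our method leaves the following open.
\begin{question}
Is every pattern at $\tup{\aleph_n\mid n<\omega}$ consistent with $\ZF$, if condition (2) of Definition~\ref{def:pattern} is omitted?
\end{question}

Our hypothesis is also far stronger than the Woodin limit of Woodin cardinals used in \cite{GS}. Supercompactness enters through the master condition in Lemma~\ref{lem:tail}, and we do not see how to avoid it without adding countable sequences of ordinals.
\begin{question}
What is the consistency strength of $\ZF+\DC+\AX$ together with two adjacent measurable cardinals?
\end{question}

\end{document}
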